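\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Non-injectivity of doubling and Kreck--Schafer manifolds]{Non-injectivity of the doubling construction and a smooth classification of Kreck--Schafer manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The double of a finite group presentation is the boundary of its spin $5$-dimensional thickening. We define a move on presentations, governed by a Heegaard splitting, that preserves the diffeomorphism type of the double but can change the homotopy type of the presentation complex. With this move we show that one closed smooth $4$-manifold is the double of infinitely many homotopically distinct $2$-complexes. We also classify up to diffeomorphism the Kreck--Schafer doubles for every finite abelian group.
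\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A finite presentation $\cP$ determines a $2$-complex $X(\cP)$ and a spin $5$-dimensional handlebody $W(\cP)$ that collapses onto it. The closed smooth $4$-manifold $M(\cP)=\partial W(\cP)$ is called the \emph{double} of $\cP$, or of $X(\cP)$.

Generalised Andrews--Curtis moves do not change the double, and homotopy equivalent complexes have $h$-cobordant doubles \cite{KS84}. For thickenings of large dimension the boundary determines the homotopy type of the complex \cite[Prop.\;4.6]{BCD21}. For doubles this fails. Hofmann and Nicholson \cite[Thm.\;E]{HoN26} recently showed that two homotopically distinct complexes with fundamental group $Q_{28}$, found in \cite{MP21}, have homotopy equivalent doubles. They leave open the smooth problem (see \cite[Sec.\;1.3]{HoN26}): can presentations that are not Andrews--Curtis equivalent have \emph{diffeomorphic} doubles? We show that they can, and that the doubling construction is not even finite-to-one.

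The best known doubles come from Metzler's twisted presentations \cite{Met76} of a finite abelian group $\Z/m_1\times\dots\times\Z/m_d$, where $d\ge2$ and $1<m=m_1\mid m_2\mid\dots\mid m_d$. For $a$ coprime to $m$ these are
$$\cA_a=\langle x_1,\dots,x_d\mid x_i^{m_i},\ [x_1^a,x_2],\ [x_i,x_j]\ \text{ for } i<j,\ (i,j)\ne(1,2)\rangle .$$
We call their doubles \emph{Kreck--Schafer manifolds}. They gave the first stably diffeomorphic $4$-manifolds that are not homotopy equivalent \cite{KS84}. Hambleton and Nicholson \cite{HN26} distinguished more of them by the quadratic bias invariant, and their second homotopy modules were compared in \cite[Cor.\;D]{HoN26}. These works do not decide when two of them are diffeomorphic. Our main results are as follows.

\begin{theorem}\label{thm1}
For $n\ge0$ let $\cP_n$ be the presentation with generators $x,t,v,p,q$ and relators
$$txt^{-1}x^{-6},\quad [x,v],\quad pqp^{-1}q,\quad [t,p^2],\quad [t,q],\quad [x^{2^n},p^2],\quad [x^{2^n},q].$$
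The doubles $M(\cP_n)$ are all diffeomorphic, and no two of the complexes $X(\cP_n)$ are homotopy equivalent.
\end{theorem}

\begin{theorem}\label{thm2}
For $a,b$ coprime to $m$ the following are equivalent.
\begin{enumerate}
\item[(i)] $M(\cA_a)$ and $M(\cA_b)$ are diffeomorphic.
\item[(ii)] $M(\cA_a)$ and $M(\cA_b)$ are homotopy equivalent.
\item[(iii)] $b\equiv\pm k^{d-1}l^2a \pmod m$ for some $k,l$ coprime to $m$.
\end{enumerate}
\end{theorem}

For $(\Z/m)^d$ the obstruction (ii)$\Rightarrow$(iii) is due to \cite{KS84} and \cite{HN26}. The main new point in Thm.\;\ref{thm2} is that it is the only obstruction, even smoothly.

Sec.\;\ref{s2} recalls thickenings and the standard moves on them. In Sec.\;\ref{s3} we define Heegaard related tuples, show that exchanging them preserves the double, and prove Thm.\;\ref{thm1}. Sec.\;\ref{s4} contains the proof of Thm.\;\ref{thm2}.

\section{Preliminaries}\label{s2}

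All manifolds are smooth, compact and orientable, and between manifolds $\cong$ denotes diffeomorphism. We put $[u,w]=uwu^{-1}w^{-1}$ and write $G(\cP)$ for the group presented by $\cP$.

Let $N$ be a closed connected $4$-manifold with a fixed spin structure, and let $\Gamma=(\gamma_1,\dots,\gamma_s)$ be a list of elements of $\pi_1(N)$. Represent their conjugacy classes by disjoint embedded circles. For exactly one of the two framings of each circle, the spin structure extends over the trace of the surgery, and the extension is unique. Denote by $N_\Gamma$ the spin manifold obtained by these surgeries. Its fundamental group is the quotient of $\pi_1(N)$ by the normal closure of $\Gamma$. Homotopic links of circles in a $4$-manifold are isotopic, so $N_\Gamma$ depends only on the unordered list $\Gamma$. Any one of the surgeries can be performed last, which gives the following.

\begin{lemma}\label{lem:surg}
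The manifold $N_\Gamma$ does not change if $\gamma_i$ is replaced by an element that is conjugate to $\gamma_i^{\pm1}$ modulo the normal closure of the other entries.
\end{lemma}

A \emph{thickening} of $\cP$ is a $5$-dimensional handlebody that admits a spin structure and has one $0$-handle, a $1$-handle for each generator, and a $2$-handle attached along each relator. It is unique up to diffeomorphism (see \cite[Sec.\;3]{HKT09}), and we denote it by $W(\cP)$. It can be taken to be the product of an interval with a spin $4$-dimensional handlebody, so $M(\cP)$ is the double of that handlebody. In particular $M(\cP)$ has an orientation-reversing diffeomorphism, and orientations play no role in our statements.

The inclusion induces an isomorphism $\pi_1(M(\cP))\to G(\cP)$. If we attach further $1$- and $2$-handles to $W(\cP)$ and the result is spin, we obtain a thickening of the enlarged presentation. Any words representing the attaching circles may serve as the new relators. Hence $W(\cP)$ is unchanged by a \emph{relator move}, which replaces a relator $r$ by a word conjugate to $r^{\pm1}$ modulo the other relators. It is also unchanged by cancelling a generator $a$ against a relator $aw^{-1}$, when $a$ occurs neither in $w$ nor in the other relators.

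\begin{lemma}\label{lem:comm}
Let $[u,w]$ and $[u',w']$ be two relators of $\cP$, and let $G_0$ be the group presented by the generators and the remaining relators. Suppose that $w$ and $w'$ generate the same subgroup of $G_0$. Then $W(\cP)$ does not change if $(u,u')$ is replaced by $(uu'^{\pm1},u')$, by $(u,u'u^{\pm1})$, by $(u^{-1},u')$, by $(u,u'^{-1})$, or by words that represent the same pair in $G_0$.
\end{lemma}

\begin{proof}
Modulo $[u',w']$ and the remaining relators, $u'$ commutes with $w$, so $[uu'^{\pm1},w]=[u,w]$. The second replacement is symmetric to the first. The word $[u^{-1},w]$ is conjugate to $[u,w]^{-1}$. So all the replacements are made by relator moves.
\end{proof}

\section{Non-injectivity of the doubling construction}\label{s3}

\begin{definition}\label{def:heeg}
Two $g$-tuples $\mathbf u$ and $\mathbf u'$ of elements of a group $G$ are \emph{Heegaard related} if there are a closed $3$-manifold $Y$, a Heegaard splitting $Y=H\cup_\Sigma H'$ of genus $g$ with a base point on $\Sigma$, and a homomorphism $\pi_1(Y)\to G$ that takes some free basis of $\pi_1(H)$ to $\mathbf u$ and some free basis of $\pi_1(H')$ to $\mathbf u'$.
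\end{definition}

Heegaard related tuples generate the same subgroup, but they need not be Nielsen equivalent. For example, if $k$ is coprime to $m$, then the cores of the two solid tori of a suitable lens space show that $(x)$ and $(x^k)$ are Heegaard related in $\langle x\mid x^m\rangle$.

\begin{definition}\label{def:ex}
Let $Q$ be a connected $3$-manifold with a torus boundary component $B$. Let $\cQ$ be the presentation of $\pi_1(Q)$ given by a handle decomposition with one $0$-handle and no $3$-handles. Let $y,z$ be words that represent the images of a basis of $\pi_1(B)$. Let $\cP$ be a finite presentation that contains $\cQ$ and a presentation $\cR$ as subpresentations with no common generator. For a tuple $\mathbf u=(u_1,\dots,u_g)$ of words in the generators of $\cR$, denote by $\cP[\mathbf u]$ the result of adding to $\cP$ the $2g$ relators
$$[u_i,y],\quad [u_i,z]\qquad (i=1,\dots,g).$$
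\end{definition}

By Lem.\;\ref{lem:comm}, the thickening $W(\cP[\mathbf u])$ depends only on the Nielsen class of $\mathbf u$ in $G(\cR)$. Adjoining commutators in order to produce homotopically distinct $2$-complexes is a known device; see \cite{Lus93} and \cite{Nic26}. The next proposition shows that the boundary of the thickening is preserved by a wider class of changes of $\mathbf u$.

\begin{proposition}\label{prop:ex}
If $\mathbf u$ and $\mathbf u'$ are Heegaard related in $G(\cR)$, then $M(\cP[\mathbf u])\cong M(\cP[\mathbf u'])$.
\end{proposition}

\begin{proof}
We exhibit both doubles as surgeries on one spin manifold $N$ and then compare the two lists of loops. Let $Y=H\cup_\Sigma H'$ be as in Def.\;\ref{def:heeg}. Choose a disk $D\subset\Sigma$ with the base point on its boundary, and put $\Sigma^\circ=\Sigma\setminus\operatorname{int}D$. Let $\psi\colon\pi_1(\Sigma^\circ)\to\pi_1(Y)\to G(\cR)$ be the composite homomorphism.

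\emph{Step 1: the manifold $N$.} The product $Q\times D$ is a thickening of $\cQ$, and $B\times D$ lies in its boundary. Form the boundary connected sum of $Q\times D$ and $W(\cR)$ away from $B\times D$, and attach the remaining handles of $\cP$. By general position their attaching regions miss $B\times D$. We obtain $W=W(\cP)$ with $B\times D\subset\partial W$. We take all base points near a fixed point of $B\times\partial D$. Put
$$Z=W\cup_{B\times D}(B\times H),\qquad Z'=W\cup_{B\times D}(B\times H').$$
These $5$-manifolds have the same boundary
$$N=(\partial W\setminus B\times\operatorname{int}D)\cup_{B\times\partial D}(B\times\Sigma^\circ).$$

Since $Y$ is spin, some spin structure on $\Sigma$ extends over both $H$ and $H'$. Fix a spin structure on $W$. On $B\times D$ it is the product of a spin structure on $B$ with the unique one on $D$. Taking products and gluing, we get spin structures on $Z$ and $Z'$ that induce the same spin structure on $N$.

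The punctured summand $M(\cR)$ of $\partial(Q\times D)\,\#\,M(\cR)$ is disjoint from $B\times D$. Attaching the remaining handles removes only neighbourhoods of points and circles from the boundary, and such a removal does not affect fundamental groups in dimension $4$. So there is a homomorphism $\lambda\colon G(\cR)\to\pi_1(N)$ whose composites with the maps to $\pi_1(Z)$ and $\pi_1(Z')$ are the obvious ones. Let $\iota\colon\pi_1(\Sigma^\circ)\to\pi_1(N)$ be induced by the inclusion of $\{\mathrm{pt}\}\times\Sigma^\circ$, and define
$$\omega(c)=\iota(c)\,\lambda(\psi(c))^{-1}\in\pi_1(N)\qquad\text{for } c\in\pi_1(\Sigma^\circ).$$

\emph{Step 2: the doubles as surgeries on $N$.} Write $H$ as a collar $D\times[0,1]$ of $D=D\times\{0\}$ with $g$ one-handles $h_1,\dots,h_g$ attached to $D\times\{1\}$. The free group $\pi_1(\Sigma^\circ)$ has a basis $a_1,b_1,\dots,a_g,b_g$ in which $a_i$ runs once along $h_i$ and $b_i$ is freely homotopic to the belt circle of $h_i$. Then $\psi(b_i)=1$. Any two bases of $\pi_1(H)$ are Nielsen equivalent, so we may assume that $\psi(a_i)=u_i$.

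Decompose $B$ into a $0$-handle, two $1$-handles corresponding to $y$ and $z$, and a $2$-handle. Then $B\times h_i$ consists of
\begin{itemize}
\item a $1$-handle, which contributes the generator $a_i$;
\item two $2$-handles, attached along $[a_i,y]$ and $[a_i,z]$;
\item a $3$-handle, whose belt circle is the product of a point of $B$ with the belt circle of $h_i$.
\end{itemize}
Let $Z^-$ be $Z$ without these $3$-handles. It is a thickening of $\cP$ enlarged by the generators $a_i$ and the relators $[a_i,y]$, $[a_i,z]$. Turning the $3$-handles upside down shows that $\partial Z^-$ is obtained from $N$ by surgery on the loops $\iota(b_i)=\omega(b_i)$. The trace of these surgeries lies in the spin manifold $Z$, so their framings are the spin ones.

Now attach $2$-handles to $Z^-$ along the loops $\omega(a_i)$, with the spin framings. In $\pi_1(Z^-)=\pi_1(Z)$ these loops represent $a_iu_i^{-1}$. By relator moves we replace $a_i$ by $u_i$ in the commutators, and then we cancel the generators $a_i$. The result is a thickening of $\cP[\mathbf u]$. Therefore
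$$M(\cP[\mathbf u])\cong N_\Gamma,\qquad \Gamma=(\omega(a_1),\omega(b_1),\dots,\omega(a_g),\omega(b_g)).$$
The same argument for $H'$ gives $M(\cP[\mathbf u'])\cong N_{\Gamma'}$, where $\Gamma'$ is the image under the same map $\omega$ of another basis of $\pi_1(\Sigma^\circ)$.

\emph{Step 3: independence of the basis.} For $c,c'\in\pi_1(\Sigma^\circ)$ we have
$$\omega(cc')=\iota(c)\,\omega(c')\,\lambda(\psi(c))^{-1},$$
which equals $\omega(c)$ modulo the normal closure of $\omega(c')$. Moreover, $\omega(c^{-1})$ is conjugate to $\omega(c)^{-1}$. By Lem.\;\ref{lem:surg}, an elementary Nielsen transformation of the basis does not change $N_\Gamma$. Such transformations relate any two bases of a free group, so $N_\Gamma\cong N_{\Gamma'}$.
\end{proof}

We apply this to the Baumslag--Solitar group $L=\langle x,t\mid txt^{-1}=x^6\rangle$. It is a semidirect product $A\rtimes\langle t\rangle$ with $A\cong\Z[1/6]$. We write the elements of $A$ as $x^\alpha$ with $\alpha\in\Z[1/6]$, so that $tx^\alpha t^{-1}=x^{6\alpha}$.

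\begin{lemma}\label{lem:bs}
For every $\alpha\in\Z[1/6]$ the pairs $(tx^{2\alpha},t)$ and $(tx^{\alpha},t)$ are Heegaard related in $L$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a closed surface of genus two. Write
$$\pi_1(\Sigma)=\langle a_1,b_1,a_2,b_2\mid r\rangle,\qquad r=[a_1,b_1][a_2,b_2]^{-1}.$$
Let $H$ be the handlebody bounded by $\Sigma$ in which $b_1,b_2$ bound disks and $a_1,a_2$ give a free basis. Since $[tx^\alpha,x^\beta]=x^{5\beta}=[t,x^\beta]$, there are homomorphisms
$$\psi_{\alpha,\beta}\colon\pi_1(\Sigma)\to L,\qquad (a_1,b_1,a_2,b_2)\mapsto(tx^\alpha,\,x^\beta,\,t,\,x^\beta).$$

Put $c=[a_1,b_1]$ and $e=a_2^{-1}a_1$. Consider the following automorphisms of the free group, where generators not mentioned are fixed:
\begin{align*}
\tau_1&\colon\ a_1\mapsto a_1b_1,\\
\tau_2&\colon\ a_1\mapsto ca_1c^{-1},\quad b_1\mapsto cb_1c^{-1},\\
\tau_3&\colon\ b_1\mapsto eb_1,\quad b_2\mapsto eb_2.
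\end{align*}
The first two fix $r$, and $\tau_3(r)=(a_1a_2^{-1})\,r\,(a_1a_2^{-1})^{-1}$. So all three induce automorphisms of $\pi_1(\Sigma)$. We have $\psi_{\alpha,\beta}(c)=x^{5\beta}$ and $\psi_{\alpha,\beta}(e)=x^\alpha$. Using $x^{5\beta}t=tx^{5\beta/6}$ we get
$$\psi_{\alpha,\beta}\tau_1=\psi_{\alpha+\beta,\,\beta},\qquad \psi_{\alpha,\beta}\tau_2=\psi_{\alpha-25\beta/6,\,\beta},\qquad \psi_{\alpha,\beta}\tau_3=\psi_{\alpha,\,\alpha+\beta}.$$
Precomposing in turn with $\tau_3$, $\tau_2^3$, $\tau_1^{12}$ and $\tau_3^{-2}$ changes the indices as follows:
$$(2\alpha,0)\longrightarrow(2\alpha,2\alpha)\longrightarrow(-23\alpha,2\alpha)\longrightarrow(\alpha,2\alpha)\longrightarrow(\alpha,0).$$
Hence $\psi_{2\alpha,0}\,\tau=\psi_{\alpha,0}$ for an automorphism $\tau$ of $\pi_1(\Sigma)$.

By the Dehn--Nielsen--Baer theorem \cite[Ch.\;8]{FM12}, $\tau$ is induced by a based diffeomorphism of $\Sigma$. So $\Sigma$ bounds a handlebody $H'$ in which $\tau(b_1),\tau(b_2)$ bound disks and $\tau(a_1),\tau(a_2)$ give a free basis. The homomorphism $\psi_{2\alpha,0}$ kills $b_i$ and $\tau(b_i)$, so it factors through $\pi_1(H\cup_\Sigma H')$. It takes the two bases to $(tx^{2\alpha},t)$ and $(tx^\alpha,t)$.
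\end{proof}

It remains to distinguish the complexes. Let $K=\langle p,q\mid pqp^{-1}q\rangle$ be the Klein bottle group, and let $C=\langle p^2,q\rangle\cong\Z^2$. The elements $x^{2^n}$ and $t$ generate $L$, so the last four relators of $\cP_n$ say exactly that $L$ commutes with $C$. Thus all the $\cP_n$ present the same group
\begin{equation}\label{eq:G}
G=K*_C V*_{\langle x\rangle}E,\qquad V=L\times C,\quad E=\langle x,v\rangle\cong\Z^2 .
\end{equation}
Let $\rho\colon G\to L$ be the retraction that kills $v,p,q$. Let $\chi\colon G\to\langle t\rangle$ be its composite with $L\to L/A$.

\begin{lemma}\label{lem:aut}
Every automorphism $\theta$ of $G$, after composition with an inner automorphism, satisfies $\theta(A)=A$, $\theta(C)=C$, $\chi\theta=\chi$ and $\theta(x)=x^{\pm6^k}$ for some $k\in\Z$.
\end{lemma}

\begin{proof}
Let $G$ act on the Bass--Serre tree of \eqref{eq:G} (see \cite{Ser80}), and let $o$ be the vertex with stabiliser $V$. The edge stabilisers are conjugates of $C$ or of $\langle x\rangle$.

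A group with no non-abelian free subgroup that acts on a tree without inversions preserves a vertex, an end or a pair of ends \cite{PV91}. This applies to the solvable group $\theta(V)$. Suppose that a subgroup of index at most two in $\theta(V)$ fixes an end. Translation towards this end is a homomorphism from that subgroup to $\Z$, and every finitely generated subgroup of its kernel fixes an edge. The kernel is then abelian of rank at most $2$, so $\theta(V)$ has Hirsch length at most $3$. But $V$ has Hirsch length $4$. Hence $\theta(V)$ fixes a vertex.

The groups $K$ and $E$ have Hirsch length $2$, so this vertex is a translate of $o$, and we may assume that $\theta(V)\subset V$. By the same argument $\theta^{-1}(V)$ fixes a vertex. It contains $V$, which fixes only $o$, so $\theta(V)=V$. The commutator subgroup of $V$ is $A$ and its centre is $C$, so $\theta$ preserves both. On $A$ it is multiplication by a unit $\delta$ of $\Z[1/6]$.

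Next we check $\chi\theta=\chi$ on the generators. The element $\theta(t)\in V$ acts on $A$ by $6$, so $\chi\theta(t)=t$. The elements $\theta(x)$, $\theta(q)$ and $\theta(p)^2$ lie in $A\times C\subset\ker\chi$. Finally $\rho\theta(v)$ commutes with $x^\delta$ in $L$, so it lies in $A$.

Now put $g=\theta(v)\notin V$. Since $A\cap vVv^{-1}=\langle x\rangle$, we have $A\cap gVg^{-1}=\langle x^\delta\rangle$. This is the subgroup of $A$ that fixes the geodesic from $o$ to $go$. Let $S_1,\dots,S_s$ be the stabilisers of the successive edges of this geodesic. The map $\rho$ kills every conjugate of $C$ but does not kill $x^\delta$. So each $S_i$ is conjugate to $\langle x\rangle$, and $\rho$ maps it isomorphically onto $\langle x^{6^{k_i}}\rangle$ for some $k_i\in\Z$. Put $k=\max k_i$. Applying $\rho$ to $x^\delta\in S_i$ shows that $x^\delta\in\langle x^{6^k}\rangle$.

Conversely, $S_1\subset A$, so $x^{6^k}\in S_1$. Two consecutive groups $S_i,S_{i+1}$ lie in a common conjugate of $A$, because $A$ is normal in $V$ and $\langle x\rangle$ is normal in $E$. The map $\rho$ is injective on that conjugate. So if $x^{6^k}\in S_i$, then the element of $S_{i+1}$ with image $x^{6^k}$ is $x^{6^k}$ itself. By induction $x^{6^k}$ lies in every $S_i$, hence in $\langle x^\delta\rangle$. Thus $\delta=\pm6^k$.
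\end{proof}

Put $\Lambda=\Z[t^{\pm1}]$ and $X_n=X(\cP_n)$. Homology with coefficients in $\Lambda$ is the homology of the infinite cyclic cover defined by $\chi$. The group $T=A\otimes_\Z C$ is a free $\Z[1/6]$-module with basis $\varepsilon_1=x\otimes p^2$, $\varepsilon_2=x\otimes q$. We make it a $\Lambda$-module by letting $t$ act as $6$.

\begin{lemma}\label{lem:hom}
The inclusion $A\times C\subset\ker\chi$ identifies the summand $T$ of $H_2(A\times C)$ with the $\Lambda$-torsion submodule of $H_2(G;\Lambda)$. The preimage $F_n$ of $T$ in $H_2(X_n;\Lambda)$ is a free $\Lambda$-module with a basis $e_1,e_2$ that maps to $2^n\varepsilon_1,2^n\varepsilon_2$.
\end{lemma}

\begin{proof}
We have $H_*(V;\Lambda)=H_*(A\times C)$, and $\chi$ is trivial on $K$ and $E$. Since $H_2(K)=0$, the Mayer--Vietoris sequence of \eqref{eq:G} (see \cite[Ch.\;VII]{Bro82}) reads
\begin{multline*}
H_2(C)\otimes\Lambda\to H_2(A\times C)\oplus(H_2(E)\otimes\Lambda)\to H_2(G;\Lambda)\\
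\to(H_1(C)\oplus H_1(\langle x\rangle))\otimes\Lambda\to H_1(A\times C)\oplus\bigl((H_1(K)\oplus H_1(E))\otimes\Lambda\bigr).
\end{multline*}
As $A$ is locally cyclic, $H_2(A\times C)=T\oplus H_2(C)$. The first map has image $H_2(C)$, so its cokernel is $T\oplus\Lambda$. The kernel of the last map is torsion-free. It has rank one, because $H_1(A\times C)$ is $\Lambda$-torsion, $H_1(C)\to H_1(K)$ has rank one, and $H_1(\langle x\rangle)\to H_1(E)$ is injective. Hence $T$ is the torsion submodule of $H_2(G;\Lambda)$, and $H_2(G;\Lambda)/T$ has rank two.

Denote by $e_1,\dots,e_7$ the $2$-cells of $X_n$ attached along
$$[x^{2^n},p^2],\quad [x^{2^n},q],\quad [x,v],\quad pqp^{-1}q,\quad [t,q],\quad [t,p^2],\quad txt^{-1}x^{-6}.$$
Write $\bar x,\bar p,\bar q$ for the $1$-cells of $x,p,q$. By Fox calculus the boundaries of the $e_i$ over $\Lambda$ are, in the same order,
$$0,\quad 0,\quad 0,\quad 2\bar q,\quad (t-1)\bar q,\quad 2(t-1)\bar p,\quad (t-6)\bar x .$$
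So $H_2(X_n;\Lambda)$ is free with basis $e_1,e_2,e_3$ and $f=2e_5-(t-1)e_4$. It maps onto $H_2(G;\Lambda)$. The cells $e_1,e_2$ are tori on commuting elements of $A$ and $C$, so they map to $2^n\varepsilon_1$ and $2^n\varepsilon_2$. The images of $e_3$ and $f$ therefore generate the rank two module $H_2(G;\Lambda)/T$, and so they are linearly independent in it. Hence $F_n=\Lambda e_1\oplus\Lambda e_2$.
\end{proof}

The determinant comparison that ends the next proof is a version of Metzler's bias invariant \cite{Met76}.

\begin{proof}[Proof of Thm.\;\ref{thm1}]
Let $Q$ be the orientable twisted $I$-bundle over the Klein bottle. It has a handle decomposition with $\cQ=\langle p,q\mid pqp^{-1}q\rangle$, and the group of its boundary torus has basis $y=p^2$, $z=q$. Let $\cR=\langle x,t\mid txt^{-1}x^{-6}\rangle$, and let $\cP$ consist of the five generators and the first three relators of $\cP_n$. Then $\cP_n=\cP[(x^{2^n},t)]$. The pair $(x^\alpha,t)$ is Nielsen equivalent to $(tx^\alpha,t)$. So Lem.\;\ref{lem:bs} and Prop.\;\ref{prop:ex} give $M(\cP_{n+1})\cong M(\cP_n)$ for all $n$.

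Suppose that $X_n\to X_l$ is a homotopy equivalence. After a free homotopy, it induces an automorphism $\theta$ of $G$ as in Lem.\;\ref{lem:aut}. Since $\chi\theta=\chi$, it induces a $\Lambda$-isomorphism $F_n\to F_l$ that covers $\theta_*\colon T\to T$. In the bases of Lem.\;\ref{lem:hom} this isomorphism has a matrix in $GL_2(\Lambda)$, whose determinant is $\pm t^j$ for some $j$. On the other hand, $\theta_*=\theta|_A\otimes\theta|_C$ has determinant $\pm6^{2k}$ over $\Z[1/6]$. Computing the determinant of $F_n\to T$ along both routes, at $t=6$, we obtain
$$6^{2k}\cdot2^{2n}=6^j\cdot2^{2l}.$$
The powers of $3$ give $j=2k$, and then $n=l$.
\end{proof}

Each description of a manifold as a double comes with a reflection, whose quotient is homotopy equivalent to the presentation complex. So Thm.\;\ref{thm1} has the following consequence.

\begin{corollary}
The closed $4$-manifold $M(\cP_0)$ has infinitely many smooth orientation-reversing involutions whose quotients are pairwise not homotopy equivalent.
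\end{corollary}

\section{A smooth classification of Kreck--Schafer manifolds}\label{s4}

In this section $G=\Z/m_1\times\dots\times\Z/m_d$, as in Sec.\;\ref{s1}. For $a_2,\dots,a_d$ coprime to $m$, let $\cA(a_2,\dots,a_d)$ be the presentation of $G$ with relators $x_i^{m_i}$, the commutators $[x_1^{a_j},x_j]$ for $j\ge2$, and $[x_i,x_j]$ for $2\le i<j$. Thus $\cA_a=\cA(a,1,\dots,1)$. By relator moves, its thickening depends only on the classes of the $a_j$ in $(\Z/m)^\times/\{\pm1\}$. In particular we may choose the $a_j$ coprime to $m_d$.

It is known that
\begin{equation}\label{eq:bias}
X(\cA_a)\simeq X(\cA_b)\iff b\equiv\pm k^{d-1}a\pmod m\ \text{ for some unit }k
\end{equation}
(see \cite{Met76}, \cite{Sie77}). We need one direction of this at the level of thickenings, so we include a proof.

\begin{lemma}\label{lem:merge}
We have $W(\cA(a_2,\dots,a_d))\cong W(\cA_{a_2\cdots a_d})$. Moreover, $W(\cA_a)\cong W(\cA_{k^{d-1}a})$ for every $k$ coprime to $m$.
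\end{lemma}

\begin{proof}
Fix $j\ge3$ and write $x=x_1$, $y=x_2$, $z=x_j$, $a=a_2$, $b=a_j$. Keeping all other relators, we make the changes
\begin{align*}
[x^a,y],\ [x^b,z],\ [z,y]\quad&\longrightarrow\quad [x,y],\ [x^b,z],\ [z^a,y]\\
&\longrightarrow\quad [x^b,y],\ [x,z],\ [z^a,y]\\
&\longrightarrow\quad [x^{ab},y],\ [x,z],\ [z,y].
\end{align*}
For the first and third changes, apply Lem.\;\ref{lem:comm} to the two commutators with $y$. Modulo the remaining relators, $x$ and $z$ commute and have orders dividing $m_d$. The matrices $\operatorname{diag}(a^{-1},a)^{\pm1}$ are products of elementary matrices over $\Z/m_d$. So $(x^a,z)$ can be changed into $(x,z^a)$, and $(x^b,z^a)$ into $(x^{ab},z)$.

For the second change, apply Lem.\;\ref{lem:comm} to $[y,x]$ and $[z,x^b]$. Modulo the remaining relators, $x$ and $x^b$ generate the same subgroup, and $y$ commutes with $z$. So we can use
$$(y,z)\to(yz,z)\to(yz,y^{-1})\to(z,y^{-1})\to(z,y).$$
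Doing this for $j=3,\dots,d$ proves the first claim.

For the second claim, take a lens space with group $\langle x_1\mid x_1^m\rangle$ in which the cores of the two solid tori represent $x_1$ and $x_1^k$. Remove an open ball from it and multiply by $D^2$. The result is a thickening of $\langle x_1\mid x_1^m\rangle$ in two ways, whose $1$-handles represent $x_1$ and $x_1^k$ respectively. Attach the remaining handles of $\cA_a$ with respect to the second handle structure. With respect to the first one, we have built a thickening of $\cA(ka,k,\dots,k)$. Now use the first claim.
\end{proof}

The next lemma is an elementary form of the obstruction behind the quadratic bias invariant of \cite{KS84} and \cite{HN26}. It lets us treat all finite abelian groups at once.

\begin{lemma}\label{lem:square}
Give $\Z^r\oplus\Z^r$ the form $(u,w)\cdot(u',w')=u^{\top}w'+w^{\top}u'$. Let $\alpha,\gamma$ be integral $r\times r$ matrices such that the columns of $\binom{\alpha}{\gamma}$ are a basis of an isotropic direct summand. If $\det\alpha\ne0$, then $|\det\alpha|$ is a perfect square.
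\end{lemma}

\begin{proof}
Isotropy means that $\alpha^{\top}\gamma+\gamma^{\top}\alpha=0$, so the rational matrix $S=\gamma\alpha^{-1}$ is skew-symmetric. Hence $(u,u')\mapsto u^{\top}Su'$ is a well-defined alternating $\mathbb{Q}/\Z$-valued pairing on $\Z^r/\alpha\Z^r$. If $Su'$ is integral, then $(u',Su')$ is an integral vector in the rational span of the summand. It therefore lies in the summand, and $u'\in\alpha\Z^r$. So the pairing is nondegenerate. A finite abelian group with a nondegenerate alternating pairing has square order.
\end{proof}

\begin{proof}[Proof of Thm.\;\ref{thm2}]
It is clear that (i) implies (ii).

To see that (iii) implies (i), by Lem.\;\ref{lem:merge} it is enough to show that $M(\cA_a)\cong M(\cA_{l^2a})$. For $d\le3$ every square is a $(d-1)$-st power, so assume that $d\ge4$. Take $Q=T^2\times I$ with $\cQ=\langle x_3,x_4\mid[x_3,x_4]\rangle$, $y=x_3$ and $z=x_4$. Take $\cR=\langle x_1\mid x_1^m\rangle$, and let $\cP$ be $\cA_a$ without the relators $[x_1,x_3]$ and $[x_1,x_4]$. The tuples $(x_1)$ and $(x_1^l)$ are Heegaard related in $G(\cR)$. By Prop.\;\ref{prop:ex} and Lem.\;\ref{lem:merge},
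$$M(\cA_a)=M(\cP[(x_1)])\cong M(\cP[(x_1^l)])=M(\cA(a,l,l,1,\dots,1))\cong M(\cA_{l^2a}).$$

It remains to show that (ii) implies (iii). Put $r=\binom d2$, $W_a=W(\cA_a)$ and $M_a=M(\cA_a)$. The group $H_2(W_a)\cong\Z^r$ has the commutator cells as a basis. The natural map
$$c_a\colon H_2(W_a)\to H_2(G)\otimes\Z/m=\textstyle\bigwedge^2(G/mG)\cong(\Z/m)^r$$
takes this basis to $a\,x_1\wedge x_2$ and the remaining $x_i\wedge x_j$. So $c_a$ has determinant $a$.

The sequence of the pair $(W_a,M_a)$ and duality give an exact sequence
$$0\to H^2(W_a)\to H_2(M_a)\to H_2(W_a)\to0 .$$
Hence the lattice $U_a=H_2(M_a)/\mathrm{torsion}$ has rank $2r$, and the kernel $J_a$ of the surjection $\pi_a\colon U_a\to H_2(W_a)$ is an isotropic summand of rank $r$. The intersection form is unimodular, and it is even because $M_a$ is spin. So $J_a$ has an isotropic complement $J_a'$, which we identify with $H_2(W_a)=\Z^r$ by means of $\pi_a$. With the dual basis of $J_a$, the lattice $U_a=J_a'\oplus J_a$ has the form of Lem.\;\ref{lem:square}.

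Let $h\colon M_a\to M_b$ be a homotopy equivalence. It preserves the intersection forms up to sign, so $h_*(J_a')$ is an isotropic summand of $U_b$. Let $\alpha$ be the matrix of $\pi_bh_*|_{J_a'}$, and let $\bar\theta$ be the automorphism of $G/mG\cong(\Z/m)^d$ induced by $h$. The classifying map of $M_a$ factors through $W_a$, and likewise for $b$. So $c_b\,\alpha=(\bigwedge^2\bar\theta)\,c_a$ by naturality. Taking determinants,
$$b\det\alpha\equiv(\det\bar\theta)^{d-1}a\pmod m .$$
In particular $\det\alpha$ is a unit modulo $m$, so it is nonzero. By Lem.\;\ref{lem:square} it is a square up to sign, and (iii) follows.
\end{proof}

\begin{remark}
By Thm.\;\ref{thm2}, for even $d$ all the manifolds $M(\cA_a)$ are diffeomorphic. For odd $d$ their diffeomorphism types correspond bijectively to the quotient of $(\Z/m)^\times$ by $-1$ and the squares. Compare this with \eqref{eq:bias} for a prime $p\equiv3\pmod4$ with $p\ge7$ and $G=(\Z/p)^{(p+1)/2}$. There the complexes $X(\cA_a)$ have $(p-1)/2$ homotopy types and only one double. So the doubling construction also fails to be injective for finite groups, starting in this family with $(\Z/7)^4$, and the number of homotopy types with a given double is unbounded.
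\end{remark}

\begin{remark}
Our method does not decide whether the two particular doubles with group $Q_{28}$ in \cite[Thm.\;E]{HoN26} are diffeomorphic. Nor does it address the converse question \cite[Question\;1.3]{HN26}, whether homotopy equivalent $2$-complexes always have diffeomorphic doubles.
\end{remark}

\end{document}
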